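\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{AssumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
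\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\spn}{span}

\title{Exponential ergodicity of order--preserving SPDEs in infinite volume: one Brownian motion suffices, and the threshold is logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a criterion for exponential ergodicity of order--preserving SPDEs on the whole of $\R^d$ that needs no convexity, reversibility, ellipticity or high temperature. A stochastic reaction--diffusion equation has a unique invariant measure and synchronizes exponentially fast as soon as, for one large $L$, the Cameron--Martin capacity of balls of radius $L$ is at most $c\log L$. A single Brownian motion of arbitrarily small amplitude is enough, and so is any noise whose spatial covariance decays more slowly than $1/\log|\xi|$. For $d\ge2$ the order $\log L$ is optimal in the class of equations considered. The method also reaches singular equations: one additional Brownian motion makes the dynamical $\Phi^4_2$ model synchronize exponentially fast at every temperature, uniformly in the volume.
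\end{abstract}

\section{Introduction}

This article asks how much noise is needed to make an order--preserving stochastic PDE ergodic in infinite volume. Our main example is the equation
\begin{equation}\label{eq}
du=[\Delta u+G(\nabla u)+f(u,\xi)]\,dt+dW,\qquad W(t,\xi)=\sum_k\sigma_k(\xi)W^k(t),\qquad \xi\in\R^d,
\end{equation}
where the $W^k$ are independent Brownian motions, $G$ is Lipschitz, and $f$ is, for instance, any polynomial of odd degree at least three with negative leading coefficient. The choice $G=0$, $f(u)=u-u^3$ gives the stochastic Allen--Cahn equation.

On a compact domain, degenerate noise is by now well understood. It can be treated through the asymptotic strong Feller property \cite{HM06,HM11}, through generalized couplings \cite{BKS}, or with the help of control theory; see \cite{LXZ} for the Allen--Cahn equation with localized noise. For equations with a comparison principle, Butkovsky and Scheutzow \cite{BS} found a much shorter route. They showed that exponential ergodicity follows if two ordered solutions can swap their order with positive probability. They deduced that on the torus one Brownian motion with a positive profile gives exponential ergodicity and synchronization. Gess and Tsatsoulis \cite{GT} carried this idea over to the $\Phi^4_2$ and $\Phi^4_3$ models on the torus.

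In infinite volume there is a new obstruction, namely phase transitions, and even space--time white noise need not give uniqueness \cite{GJS}. Existence of invariant measures is known in considerable generality, see \cite{EH,AT} and the references there. The uniqueness results that we know of are of high temperature type. They use dissipativity of the drift \cite{DPZ,SZZ}, a small coupling constant \cite{DHYZ}, or reversibility together with a uniform log--Sobolev inequality, which for $\Phi^4_2$ holds above the critical temperature \cite{BDW}. None of them applies to a deep double well potential driven by weak, degenerate noise.

We measure the noise by the capacity $\capa(L)$, the least squared Cameron--Martin norm of a nonnegative function that is at least $1$ on a ball of radius $L$. The positivity assumption of \cite{BS} makes $\capa(L)$ bounded, whereas for noise with finite range $\capa(L)$ grows at least like $L^d$. Our main result (Theorems~\ref{T:cap} and~\ref{T:main}) says that
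\begin{equation}\label{crit}
\capa(L)\le c\log L\quad\text{for one sufficiently large $L$}
\end{equation}
implies uniqueness of the invariant measure, exponential mixing and exponential synchronization. The bounds are uniform over all continuous initial data, of any growth. Condition \eqref{crit} is not affected by adding further independent noise. It holds for one Brownian motion whose profile is bounded away from zero, for covariances decaying more slowly than $1/\log|\xi|$, and for finite range noise of amplitude $\eps$ once its correlation length exceeds $\exp(C/\eps^2)$.

The logarithm is the true order. In Theorem~\ref{T:opt} we give, for each $d\ge2$, a translation invariant equation \eqref{eq} that has two invariant measures if the correlation length is below $\exp(c/\eps^2)$. For weak noise with covariance of order $(\log|\xi|)^{-\gamma}$, the same equation is ergodic when $\gamma<1$ and has two phases when $\gamma>1$. This example has $G\ne0$; we do not prove the corresponding coexistence statement for $G=0$.

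The room between a bounded capacity and \eqref{crit} also lets us treat a singular equation. Theorem~\ref{T:phi} shows that the dynamical $\Phi^4_2$ model, with any mass and one extra spatially constant Brownian motion of any positive amplitude, synchronizes exponentially fast, uniformly in the volume and in the ultraviolet cutoff. Our argument does not cover $\Phi^4_3$.

Our main tool is a finite--size criterion (Theorem~\ref{T:fs}): if the distance between the maximal and the minimal solution is polynomially small at one large time, then it decays exponentially. For attractive spin systems this is a theorem of Holley \cite{Ho}, whose proof uses that two configurations agree exactly on large boxes. Different solutions of \eqref{eq} need not agree anywhere. We remove the remaining discrepancy by a shift of the noise, whose cost is linear in the size of the discrepancy. The estimate at the first scale comes from a local version of the swap of \cite{BS}.

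Let us mention some related ideas. Swap conditions go back to the splitting condition of Dubins and Freedman \cite{DF}. The passage from mixing to synchronization for order--preserving systems is the subject of \cite{FGS}. Common noise is known to restore uniqueness in some mean field equations \cite{DTM}, and globally fluctuating fields were studied non--rigorously for the Ising model in \cite{AM}. Capacities and polylogarithmic covariances also appear in the percolation theory of Gaussian fields \cite{MS,Mu}. Our coexistence example rests on Toom's erosion mechanism \cite{To,Ga}, and our treatment of $\Phi^4_2$ on Nelson's logarithmic lower bound for Wick powers \cite{Ne}.

Section~\ref{S:2} contains the general criteria. Section~\ref{S:3} develops the two estimates on which they rest. The applications and the optimality theorem are in Section~\ref{S:4}, and the longer proofs are collected in Section~\ref{S:5}.

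\textbf{Convention on constants}. The letters $C,c$ without index stand for positive constants that may differ between occurrences.

\section{A general framework for ergodicity in infinite volume}\label{S:2}

Let $B(z,R)$ be the closed ball in $\R^d$ with centre $z$ and radius $R$. Put $B_R:=B(0,R)$ and $\langle x\rangle_z:=\int_{B(z,1)}x(\xi)\,d\xi$. The state space is $E=C(\R^d)$, with the pointwise order and the metric
$$
\dist(x,y):=\sum_{n\ge1}2^{-n}\bigl(1\wedge\sup_{B_n}|x-y|\bigr).
$$
The Brownian motions are two--sided, and $\F_s$ is generated by their increments before time $s$. The following is assumed throughout.

\begin{AssumptionA}
The function $f\colon\R\times\R^d\to\R$ is locally Lipschitz. There is $K_0\ge1$ such that $G\colon\R^d\to\R$ is $K_0$--Lipschitz and
\begin{equation}\label{diss}
f(u,\xi)-f(v,\xi)\le K_0(u-v)-(u-v)^2/K_0,\qquad u\ge v,\ \xi\in\R^d.
\end{equation}
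Further, $\sum_k\|\sigma_k\|^2_{H^s(B_R)}<\infty$ for some $s>2+d/2$ and all $R$.
\end{AssumptionA}

Condition \eqref{diss} holds for the polynomials mentioned in the introduction. Unlike the corresponding condition in \cite{BS}, it requires superlinear damping. Almost surely $W$, $\nabla W$ and $\nabla^2W$ are locally H\"older continuous in $(t,\xi)$. A \emph{solution} of \eqref{eq} from time $s$ is a continuous function $u$ on $[s,\infty)\times\R^d$ such that, for $t>s$, $u-W$ is of class $C^{1,2}$ and $\partial_t(u-W)=\Delta u+G(\nabla u)+f(u,\xi)$.

\begin{Proposition}\label{P:wp}
Almost surely, for all $s\in\R$ and $x\in E$, equation \eqref{eq} has a unique solution $u^x_s$ with $u^x_s(s)=x$. It is increasing and continuous in $x$, and it defines a Markov transition function $(P_t)$ on $E$. The monotone limits
$$
U_s^{\pm}(t):=\lim_{n\to\infty}u_s^{\pm n}(t)\quad(t>s),\qquad U^\pm(t):=\lim_{s\to-\infty}U_s^\pm(t)
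$$
exist in $E$, and $U_s^-\le u_s^x\le U_s^+$ for all $x\in E$. The laws $\pi^\pm$ of $U^\pm(0)$ are invariant.
\end{Proposition}

We write $u^x:=u^x_0$. The quantity to be estimated is
$$
\rho(t):=\sup_z\E\langle U_0^+(t)-U_0^-(t)\rangle_z=\sup_z\sup_{x\ge y}\E\langle u^x(t)-u^y(t)\rangle_z .
$$
It is nonincreasing in $t$, since $U^-_s\le U_0^-\le U_0^+\le U_s^+$ after time $s>0$.

Fix a set $I$ of indices; unless stated otherwise, $I$ contains all of them. Let $\cH$ be the space of functions $h=\sum_{k\in I}c_k\sigma_k$ with $c\in\ell^2$, and let $\|h\|$ be the least $\ell^2$ norm of such a sequence $c$.

\begin{Definition}
\begin{enumerate}[{\rm(i)}]
\item The \emph{capacity} at scale $L$ is
$$
\capa(L):=\sup_z\,\inf\{\|h\|^2\colon h\in\cH,\ h\ge\I_{B(z,L)}\text{ on }\R^d\}.
$$
\item For $h\in\cH$ and $s\ge0$, the \emph{pushed solution} $u^{y,h,s}$ starts from $y$ at time $0$ and solves \eqref{eq} with the additional drift $h(\xi)\I_{(s,s+1]}(t)$.
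\item Let $K\ge1$ and $g=g(t,\xi)\ge0$. A continuous function $D$ on a cylinder $[t_1,t_2]\times B(z,R)$ is a \emph{$K$--subsolution with sink $g$} if, on the part of $\{D>0\}$ off the parabolic boundary, it is of class $C^{1,2}$ and
\begin{equation}\label{sub}
\partial_tD\le\Delta D+K|\nabla D|+KD-D^2/K-g.
\end{equation}
We allow $\partial_tD$ to jump at finitely many times, where the left derivative is used.
\end{enumerate}
\end{Definition}

The noise cancels in the difference of two solutions. Therefore, for $h\ge0$,
\begin{equation}\label{diff}
u^x-u^{y,h,s}\ \text{ is a $K_0$--subsolution with sink }h\I_{(s,s+1]}.
\end{equation}
For approximations of a singular equation, $K_0$ diverges. We therefore state the criteria under two conditions that do not involve $K_0$. In them, $M,K_1$ are constants and $K(\cdot)$ is a function with $1\le K(a)\le K_1\log a$ for $a\ge2$.

\begin{enumerate}[label={\rm(\arabic*)}]
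\item\label{C1} For all $z$ we have $\E\langle U_0^+(1)-U_0^-(1)\rangle_z^2\le M^2$.
\item\label{C2} For all $a\ge2$ and $z$ there is an event $\Omega_{a,z}$ of probability at least $1-e^{-a}$ on which the following holds. For all $x,y\in E$, $s\ge1$ and $0\le h\in\cH$ with $\|h\|\le a$, there is a function $\psi$ with $|\psi|\le1$ such that $e^{-\psi}(u^x-u^{y,h,s})$ is a $K(a)$--subsolution with sink $\frac13h\I_{(s,s+1]}$ on $[1,e^a]\times B(z,e^a)$.
\end{enumerate}
A reader interested only in smooth noise may take $\psi=0$, $K(a)=K_0$ and $\P(\Omega_{a,z})=1$.

\begin{Theorem}\label{T:fs}
Suppose that \ref{C1} and \ref{C2} hold. There exist $p$ and $t_*$, depending only on $d,M,K_1$, with the following property. If for some $t_0\ge t_*$
\begin{equation}\label{fs}
\capa(1)\le t_0\quad\text{and}\quad\rho(t_0)\le t_0^{-p-1},
\end{equation}
then $\rho(t)\le\exp(-t/(4t_0))$ for all $t\ge t_0$.
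\end{Theorem}

Thus, if $\capa(1)<\infty$, condition \eqref{fs} is necessary and sufficient for exponential decay of $\rho$.

\begin{Theorem}\label{T:cap}
Suppose that \ref{C1} and \ref{C2} hold. There exist $c_*>0$ and $L_*$, depending only on $d,M,K_1$, with the following property. If for some $L\ge L_*$
\begin{equation}\label{capcond}
K\bigl((\log L)^2\bigr)^6\capa(L)\le c_*\log L,
\end{equation}
then $\rho(t)\le\exp(-t/(4L))$ for all $t\ge L$.
\end{Theorem}

\begin{proof}[Sketch of the proof of Theorems~\ref{T:fs} and~\ref{T:cap}]
A push of fixed size on a ball of radius $L$ reverses the order of any two solutions on that ball, whatever the rest of the noise does. The noise imitates this push with probability $\exp(-C\capa(L))$, which under \eqref{capcond} is at least of order $L^{-1/2}$. The exterior of the ball needs a time of order $L$ to affect the centre. This leaves room for many attempts, so $\rho(L)$ is smaller than any power of $1/L$.

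Next, at time $t$ two solutions differ by at most $t^C\rho(t)$, on average, on a ball of radius $t^2$. A push of this size reverses their order there. The noise imitates this small push except with probability $t^C\rho(t)$, and after a failure the next $t$ units of time contribute another factor $\rho(t)$. Hence $\rho(2t+2)$ is essentially bounded by $t^p\rho(t)^2$, and this can be iterated. The complete proofs are in Section~\ref{S:51}.
\end{proof}

We record three ways of bounding the capacity.

\begin{Example}\label{E:one}
If $\sum_k\lambda_k\sigma_k\ge1$ on $\R^d$, then $\capa(L)\le\sum_k\lambda_k^2$ for all $L$.
\end{Example}

\begin{Example}\label{E:cov}
Let $Q(\xi,\zeta):=\sum_{k\in I}\sigma_k(\xi)\sigma_k(\zeta)$. Suppose that $Q\ge0$, and that $Q(\xi,\zeta)\ge q_0>0$ for $|\xi-\zeta|\le2L$. Then $\capa(L)\le1/q_0$. Indeed, let $\mu$ minimize $J(\mu):=\iint Q\,d\mu\,d\mu\ge q_0$ among probability measures on $B(z,L)$. Perturbing $\mu$ towards a point mass shows that $Q\mu:=\int Q(\cdot,\zeta)\mu(d\zeta)\ge J(\mu)$ on this ball. Also $Q\mu=\sum_{k\in I}\mu(\sigma_k)\sigma_k$, so $\|Q\mu\|^2\le J(\mu)$. It remains to take $h=Q\mu/J(\mu)$.
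\end{Example}

\begin{Example}\label{E:cover}
Covering a ball by smaller balls and adding the corresponding functions $h$, we get $\capa(R)\le C(R/L)^{2d}\capa(L)$ for $R\ge L$.
\end{Example}

\section{Local swaps and their cost}\label{S:3}

The first lemma is deterministic. Part (ii) is the local swap, and part (iii) says that a swap persists and that a small discrepancy needs only a small push. The barriers are of Keller--Osserman type, as in \cite{Br}.

\begin{Lemma}\label{L:bar}
There is $C_1=C_1(d)\ge1$ with the following property. Let $D$ be a $K$--subsolution with sink $g$ on $[0,T]\times B_R$, where $T\ge1$, $R\ge2$. Let $t\in(0,T]$ and $|\xi|\le R-1$.
\begin{enumerate}[{\rm(i)}]
\item We have $D(t,\xi)\le C_1K^2/(t\wedge1)$.
\item If $g\ge C_1K^3$ on $(0,1]\times B_R$, then $D(1,\xi)\le0$.
\item If $D(0,\cdot)\le\delta$ for some $\delta\in[0,1]$, then
$$
D(t,\xi)\le\delta e^{Kt}+C_1K^2\exp(C_1Kt+|\xi|-R).
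$$
If moreover $g\ge\delta e^K$ on $(0,1]\times B_R$ and $t\ge1$, the first term can be omitted.
\item If $t\ge1$, then $D(t,\xi)\le C_1K^{d+2}\int_{t-1}^t\langle D(s)\vee0\rangle_\xi\,ds$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\mathcal LS:=\partial_tS-\Delta S-K|\nabla S|-KS+S^2/K$. Suppose that $S\ge0$ and $\mathcal LS\ge-g$ in a cylinder, and that at each point of its parabolic boundary $S$ either dominates $D$ or tends to $+\infty$. Then $D\le S$. Otherwise $e^{-2Kt}(D-S)$ has a positive maximum off the parabolic boundary. There $D>S\ge0$, $\nabla D=\nabla S$, $\Delta D\le\Delta S$ and $\partial_t(D-S)\ge2K(D-S)$, while \eqref{sub} gives $\partial_t(D-S)\le K(D-S)$.

Let $\alpha(t):=(1-t)_+^2/t$ and $\beta(\xi):=(1-r)_+^3/r^2$, where $r=R-|\xi|$. Then $|\alpha'|\le C(1+\alpha^2)$ and $|\nabla\beta|+|\Delta\beta|\le C(1+\beta^2)$, and $\beta=0$ on $B_{R-1}$. For $S=\Lambda(j+\alpha+\beta)$ with $j\in\{0,1\}$ we get, with $C_0=C_0(d)\ge1$,
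$$
\mathcal LS\ge-C_0K\Lambda(1+\alpha^2+\beta^2)+\Lambda^2(j+\alpha^2+\beta^2)/K.
$$
For $\Lambda=C_0K^2$ the right--hand side equals $(j-1)C_0^2K^3$. Taking $j=1$ proves (i), and taking $j=0$ proves (ii).

In the setting of (iii), the same computation with $S=\Lambda(1+\beta)$ gives $D\le\Lambda$ on $[0,T]\times B_{R-1}$. On this smaller cylinder we compare $D$ with
$$
S=\kappa(t)+\Lambda\exp\bigl((d+1+2K)t+\sqrt{1+|\xi|^2}-(R-1)\bigr),
$$
for which $\mathcal LS\ge\kappa'-K\kappa$. The choices $\kappa=\delta e^{Kt}$ and $\kappa=\delta e^{Kt}(1-t)_+$ give the two claims.

Finally, $D\vee0$ is a weak subsolution for an operator $\partial_t-\Delta-b\cdot\nabla-K$ with $|b|\le K$. After a parabolic cylinder of radius $1/K$ is rescaled to unit size, the coefficients are bounded by $1$. So (iv) is the local maximum principle, which bounds a nonnegative subsolution by a multiple of its mean over a backward cylinder \cite[Chapter~VI]{Li}.
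\end{proof}

Let $\tau(r)$ be the total variation distance between the normal laws $N(0,1)$ and $N(r,1)$. It satisfies
\begin{equation}\label{tau}
\tau(r)\le r,\qquad\tau(r)\le1-\tfrac12e^{-r^2/4}.
\end{equation}
The second bound is Le Cam's inequality, the Hellinger affinity being $e^{-r^2/8}$.

\begin{Lemma}\label{L:cost}
Let $h$ be an $\F_s$--measurable multiple of a fixed element of $\cH$. Then, for $t>0$, $y\in E$ and $z\in\R^d$,
$$
\E\langle u^{y,h,s}(s+1+t)-u^y(s+1+t)\rangle_z\le\rho(t)\,\E\tau(\|h\|).
$$
\end{Lemma}

\begin{proof}
The function $\Psi(x):=\E\langle u^x(t)-U_0^-(t)\rangle_z$ takes values in $[0,\rho(t)]$, and $\rho(t)<\infty$ by \eqref{diff} and Lemma~\ref{L:bar}(i). Subtract $U^-_{s+1}(s+1+t)$ from both solutions and condition on $\F_{s+1}$. The left--hand side becomes $\E\Psi(u^{y,h,s}(s+1))-\E\Psi(u^y(s+1))$. Given $\F_s$, the push is a deterministic shift of the Brownian motions on $[s,s+1]$, of Cameron--Martin norm $\|h\|$. So the conditional laws of the two arguments of $\Psi$ are at total variation distance at most $\tau(\|h\|)$.
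\end{proof}

\section{Exponential ergodicity of stochastic reaction--diffusion equations on the whole space}\label{S:4}

Let $W_{\dist}$ be the Wasserstein distance associated with the metric $\dist$.

\begin{Theorem}\label{T:main}
There exist $c_0>0$ and $L_0,C\ge1$, depending only on $d$ and $K_0$, with the following property. If $\capa(L)\le c_0\log L$ for some $L\ge L_0$, then \eqref{eq} has a unique invariant measure $\pi$ on $E$, and for all $t\ge1$, $z\in\R^d$
\begin{align}
&\E\sup_{x,y\in E}\,\sup_{\xi\in B(z,1)}|u^x(t,\xi)-u^y(t,\xi)|\le Ce^{-t/(4L)},\label{sync}\\
&\sup_{x\in E}W_{\dist}(P_t(x,\cdot),\pi)\le Ce^{-t/(4L)}.\label{mix}
\end{align}
\end{Theorem}

\begin{proof}
By \eqref{diff}, condition \ref{C2} holds with $\psi=0$ and $K(a)=K_0$. By Lemma~\ref{L:bar}(i), $U_0^+(t)-U_0^-(t)\le C_1K_0^2$ for $t\ge1$. This gives \ref{C1}, and also \eqref{sync} for $t\le L+1$. For larger $t$, Lemma~\ref{L:bar}(iv) bounds the left--hand side of \eqref{sync} by $C\rho(t-1)$, and Theorem~\ref{T:cap} applies. Both $u^x(t)$ and the stationary solution $U^+(t)$ lie between $U_0^-(t)$ and $U_0^+(t)$. Covering $B_n$ by $Cn^d$ unit balls, we obtain \eqref{mix} with $\pi=\pi^+$. Uniqueness follows from \eqref{mix}.
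\end{proof}

Fix a smooth even function $\vartheta\ge0$ supported in $B_{1/2}$ with $\int\vartheta=1$, and let $q$ be the multiple of $\vartheta*\vartheta$ with $q(0)=1$.

\begin{Corollary}\label{C:main}
The conclusions of Theorem~\ref{T:main} hold, for some $L$, if $W$ has an independent summand of one of the following kinds:
\begin{enumerate}[{\rm(a)}]
\item $\sigma(\xi)W^1(t)$ with $\inf\sigma>0$;
\item a noise with covariance $Q\ge0$ such that $\limsup_{L\to\infty}(\log L)\inf_{|\xi-\zeta|\le L}Q(\xi,\zeta)=\infty$;
\item a noise with covariance $\eps^2q((\xi-\zeta)/\ell)$, where $\ell\ge2$ and $\eps\sqrt{\log\ell}\ge C(d,K_0,q)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Cases (a) and (b) follow from Examples~\ref{E:one} and~\ref{E:cov}. In case (c), Example~\ref{E:cov} gives $\capa(c\ell)\le2/\eps^2$ for some $c=c(q)\le1$. By Example~\ref{E:cover}, $\capa(L_0\ell)\le C/\eps^2\le c_0\log(L_0\ell)$.
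\end{proof}

For periodic coefficients, case (a) gives the ergodicity and synchronization results of \cite{BS} for superlinear $f$, with constants that depend neither on the size of the torus nor on the initial data.

To see that the logarithm cannot be improved, consider the homogeneous noises with covariance
\begin{equation}\label{scales}
Q(\xi,\zeta)=\sum_{k\ge1}\eps_k^2\,q\Bigl(\frac{\xi-\zeta}{\ell_k}\Bigr),\qquad\ell_k\ge2^k,\quad\eps_k\ge0,\quad\sum_k\eps_k^2<\infty.
\end{equation}

\begin{Theorem}\label{T:opt}
Let $d\ge2$ and $f(u)=u-u^3$. There exist an odd Lipschitz function $G$ and constants $c,C>0$ such that for every noise \eqref{scales} the following holds.
\begin{enumerate}[{\rm(i)}]
\item If $\sup_k\eps_k\sqrt{\log\ell_k}>C$, then \eqref{eq} is exponentially ergodic.
\item If $\sum_k\eps_k\sqrt{\log\ell_k}\le c$, then $\pi^+\ne\pi^-$.
\end{enumerate}
\end{Theorem}

Part (i) is Corollary~\ref{C:main}(c). Part (ii) is proved in Section~\ref{S:52}.

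\begin{Remark}
Take one term in \eqref{scales}, with $\eps\sqrt{\log\ell}=c$. Then $\capa(\ell)\le C\log\ell$, where $\ell$ is as large as we please, and there are two invariant measures. So Theorem~\ref{T:main} becomes false if $c_0$ is replaced by a large constant.

Next take $\ell_k=\exp(2^k)$ and $\eps_k^2=\eps^22^{-\gamma k}$ with $\gamma>0$. Then $Q(0,\xi)$ is of order $\eps^2(\log|\xi|)^{-\gamma}$ for large $\xi$. If $\gamma<1$, the equation is ergodic for every $\eps>0$. If $\gamma>1$, it has two phases for small $\eps$. If $\gamma=1$, it is ergodic for large $\eps$, and we leave the case of small $\eps$ open.
\end{Remark}

Finally, we turn to the $\Phi^4_2$ model. Let $d=2$ and $N\in[1,\infty]$. Let $\mathcal W$ be a cylindrical Wiener process on the torus of side $N$, extended periodically, or on the plane if $N=\infty$. For $\delta\in(0,1]$ put $\vartheta_\delta:=\delta^{-2}\vartheta(\cdot/\delta)$. Let $X$ be the stationary solution of $dX=(\Delta-1)X\,dt+d(\vartheta_\delta*\mathcal W)$, and let $c_\delta:=\E X(t,\xi)^2$. For a Brownian motion $W^0$ independent of $\mathcal W$, consider
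\begin{equation}\label{phi}
du=[\Delta u-u^3+(m+3c_\delta)u]\,dt+d(\vartheta_\delta*\mathcal W)+\eps\,dW^0.
\end{equation}

\begin{Theorem}\label{T:phi}
For all $m\in\R$ and $\eps>0$ there exist $C,\lambda>0$, independent of $\delta$ and $N$, such that the solutions of \eqref{phi} satisfy
\begin{equation}\label{phisync}
\E\sup_{x,y\in E}\|u^x(t)-u^y(t)\|_{L_1(B(z,1))}\le Ce^{-\lambda t},\qquad t\ge1,\ z\in\R^2.
\end{equation}
\end{Theorem}

\begin{Remark}
The $L_1$ norm on a ball is lower semicontinuous under convergence of distributions, so the bound passes to limits of pairs of solutions. The dynamical $\Phi^4_2$ model is obtained on a torus by letting $\delta\to0$ \cite{DD}, and on the plane as a limit of periodic solutions \cite{MW,BDW}. In these constructions the term $\eps\,dW^0$ only adds a spatially constant Ornstein--Uhlenbeck process to the linear part. The limiting model thus synchronizes exponentially fast and has at most one invariant measure, for every $m$. For $\eps=0$ and large $m$, by contrast, the model on the plane has two phases \cite{GJS}.
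\end{Remark}

\section{Proofs}\label{S:5}

\subsection{Proofs of the results of Section~\ref{S:2}}\label{S:51}

\begin{proof}[Proof of Proposition~\ref{P:wp}]
The construction is pathwise and uses only the local H\"older continuity of $W,\nabla W,\nabla^2W$, so it also covers pushed solutions. The difference of two solutions is a $K_0$--subsolution on any cylinder where both are defined. Lemma~\ref{L:bar}(iii) with $\delta=0$ and $R\to\infty$ gives the comparison principle and uniqueness. The same bound with a large fixed $R$ gives continuity in $x$.

For existence, solve the equation for $v=u-W$ on $B_n$, with the value $x-W(s)$ on the parabolic boundary. The gradient term is Lipschitz and \eqref{diss} provides an a priori bound, so this Dirichlet problem has a global classical solution \cite{Li}. By Lemma~\ref{L:bar}(iii), these solutions converge locally uniformly as $n\to\infty$. By interior parabolic estimates, the limit is a solution. It is a measurable function of $x$ and of the increments of $W$ after time $s$. Uniqueness now gives the flow property and the Markov property.

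By Lemma~\ref{L:bar}(i), every solution started at or before time $s$ stays within $C/((t-s)\wedge1)$ of $u_s^0$. By interior estimates, the values of all these solutions at a time $t>s$ form a relatively compact subset of $E$. Hence $U_s^\pm(t)$ exist in $E$, and by continuity in the initial condition they solve the equation. For $n\ge\sup_{B_R}x$, Lemma~\ref{L:bar}(iii) applies to $u_s^x-u_s^n$ with $\delta=0$. Letting $n\to\infty$ and then $R\to\infty$, we get $u^x_s\le U_s^+$, and similarly $u^x_s\ge U_s^-$. In particular $U_s^\pm(t)$ are monotone in $s$, so $U^\pm(t)$ exist in $E$ as well. These are stationary adapted solutions, and hence their laws are invariant.
\end{proof}

The next two proofs use the following observation. If a push has ended by time $T-1$, then at time $T$ both the pushed and the unpushed solutions lie between $U_{T-1}^-(T)$ and $U_{T-1}^+(T)$. So condition \ref{C1} and the Cauchy--Schwarz inequality give
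\begin{equation}\label{bad}
\E\bigl[\langle|u^x(T)-u^{y,h,s}(T)|\rangle_z\I_{\Omega_{a,z}^c}\bigr]\le Me^{-a/2},\qquad T\ge s+2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:fs}]
\textbf{Step 1.} We show that, for suitable $p$ and $t_*$,
\begin{equation}\label{rec}
\rho(2t+2)\le t^p\rho(t)^2+e^{-t},\qquad t\ge t_0.
\end{equation}
Fix $z$ and $x\ge y$. Put $R=t^2$, $a=4t$, $K=K(a)$ and $T=2t+2$, and note that $e^K\le(4t)^{K_1}$. Since $\capa(1)\le t$, Example~\ref{E:cover} provides $h_R\in\cH$ with $h_R\ge\I_{B(z,R)}$ and $\|h_R\|\le CR^d\sqrt t$. Define
$$
\delta:=3\sup_{B(z,R)}\bigl(u^x(t+1)-u^y(t+1)\bigr),\qquad J:=1\vee(3e^K\|h_R\|),\qquad h:=3e^K\delta h_R\I_{\{J\delta\le1\}}.
$$
Then $h\ge0$ is $\F_{t+1}$--measurable and $\|h\|\le J\delta\I_{\{J\delta\le1\}}$. Let $\tilde u:=u^{y,h,t+1}$. By Lemma~\ref{L:cost} and \eqref{tau},
\begin{equation}\label{r1}
\E\langle\tilde u(T)-u^y(T)\rangle_z\le\rho(t)\,\E\bigl[J\delta\I_{\{J\delta\le1\}}\bigr].
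\end{equation}

We split $\E\langle u^x(T)-\tilde u(T)\rangle_z$ into three parts. On $\{J\delta>1\}\in\F_{t+1}$ there is no push, so by the Markov property this event contributes at most $\rho(t)\P(J\delta>1)$. By \eqref{bad}, the event $\{J\delta\le1\}\setminus\Omega_{a,z}$ contributes at most $Me^{-2t}$. On $\{J\delta\le1\}\cap\Omega_{a,z}$, the function $D=e^{-\psi}(u^x-\tilde u)$ is a $K$--subsolution on $[t+1,T]\times B(z,R)$. It starts below $\delta\le1$, and its sink is at least $\delta e^K$ during the first unit of time. By the second claim of Lemma~\ref{L:bar}(iii), on this event
$$
\langle u^x(T)-\tilde u(T)\rangle_z\le CK^2\exp\bigl(C_1K(t+1)-t^2\bigr)\le e^{-2t},
$$
provided that $t_*$ is large. Adding the three parts and \eqref{r1}, we get
\begin{equation}\label{r2}
\E\langle u^x(T)-u^y(T)\rangle_z\le\rho(t)\,\E[J\delta\wedge1]+(M+1)e^{-2t}.
\end{equation}

Now use condition \ref{C2} without a push, together with Lemma~\ref{L:bar}(iv). On $\Omega_{a,z}$,
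$$
\delta\le CK^{d+2}\int_t^{t+1}\int_{B(z,R+1)}(u^x-u^y)\,d\xi\,ds.
$$
Therefore $\E[J\delta\wedge1]\le CJK^{d+2}R^d\rho(t)+e^{-4t}\le t^p\rho(t)+e^{-4t}$ for some $p=p(d,K_1)$ and large $t_*$. We insert this in \eqref{r2}, use $\rho(t)\le M$, and take the supremum over $x,y,z$. This proves \eqref{rec}.

\textbf{Step 2.} Let $t_{n+1}:=2t_n+2\le3t_n$ and $r_n:=2(3t_n)^p\rho(t_n)$. For large $t_*$, \eqref{fs} and \eqref{rec} give $r_0\le e^{-1}$ and
$$
r_{n+1}\le\tfrac12r_n^2+2(9t_n)^pe^{-t_n}\le\tfrac12r_n^2+\tfrac12e^{-t_n/2}.
$$
Since $t_n\ge4\cdot2^n$, induction yields $\rho(t_n)\le r_n\le\exp(-2^n)$. If $t_n\le t\le t_{n+1}$, then $t\le2^{n+1}(t_0+2)\le4t_02^n$. Hence $\rho(t)\le\rho(t_n)\le\exp(-t/(4t_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
Put $c_*:=1/(9C_1^2)$, $a=(\log L)^2$ and $K=K(a)$. Fix $z$ and $x\ge y$. By \eqref{capcond} there is $h\in\cH$ with
$$
h\ge3C_1K^3\I_{B(z,L)},\qquad\|h\|^2\le2\log L.
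$$
Let $\tilde u:=u^{y,h,1}$ and $1\le t\le L^{3/4}$. By Lemma~\ref{L:cost} and \eqref{tau},
$$
\E\langle\tilde u(t+2)-u^y(t+2)\rangle_z\le\bigl(1-\tfrac12L^{-1/2}\bigr)\rho(t).
$$
On $\Omega_{a,z}$ apply Lemma~\ref{L:bar}(ii) to $D=e^{-\psi}(u^x-\tilde u)$ on $[1,2]\times B(z,L)$. It gives $D(2,\cdot)\le0$ on $B(z,L-1)$. Recall that $K\le2K_1\log\log L$. So for large $L_*$, Lemma~\ref{L:bar}(iii) with $\delta=0$ shows that on $\Omega_{a,z}$
$$
\langle u^x(t+2)-\tilde u(t+2)\rangle_z\le CK^2\exp(C_1KL^{3/4}-L)\le e^{-a/2}.
$$
Together with \eqref{bad}, these bounds yield
$$
\rho(t+2)\le\bigl(1-\tfrac12L^{-1/2}\bigr)\rho(t)+(M+1)e^{-a/2},\qquad1\le t\le L^{3/4}.
$$
We iterate $\lfloor L^{3/4}/2\rfloor$ times, starting from $\rho(1)\le M$. For large $L_*$,
$$
\rho(L)\le M\exp(-L^{1/4}/5)+(M+1)L\exp\bigl(-\tfrac12(\log L)^2\bigr)\le L^{-p-1}.
$$
Also $\capa(1)\le\capa(L)\le L$. It remains to apply Theorem~\ref{T:fs} with $t_0=L$.
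\end{proof}

\subsection{Proofs of the results of Section~\ref{S:4}}\label{S:52}

We start with Theorem~\ref{T:opt}(ii). Let $e_1,e_2,e_3\in\R^d$ be unit vectors with sum zero, and put
$$
G(v):=-b\,\med(e_1\cdot v,\ e_2\cdot v,\ e_3\cdot v),
$$
where $\med$ is the median and $b\ge4$ is chosen below. This function is odd and $b$--Lipschitz, and $G(\lambda e_i)=b\lambda/2$. Its effect is that each phase invades the other from three sides, so that triangular droplets of either sign shrink. The following lemma makes this precise.

\begin{Lemma}\label{L:block}
There exist $b,r_0,\eta>0$, depending only on $d$, with the following property. Suppose that $\|W(t)-W(0)\|_{C^2(B_{r_0})}\le\eta$ for $t\in[0,1]$. Let $u$ be a solution such that, for some $i$, $u(0)\ge1/2$ on $B_{r_0}\cap\{e_i\cdot\xi\ge1+\sqrt d\}$. Then $u(1)\ge1/2$ on $B_{\sqrt d}$.
\end{Lemma}

\begin{proof}
The function $f(u)=u-u^3$ satisfies \eqref{diss} with the constant $4$. Let $\phi(t):=(1+3e^{-2t})^{-1/2}$, so that $\phi'=f(\phi)$, $\phi(0)=1/2$ and $\phi(1)>4/5$. Put
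$$
\theta:=e_i\cdot\xi-1-\sqrt d+bt/2,\qquad S:=24e^{4t}/\theta^2,\qquad\underline u:=\phi-S\quad\text{on }\{\theta>0\}.
$$
Since $\nabla\underline u=(2S/\theta)e_i$ and $6/\theta^2\le S/4$, we have
$$
\partial_t\underline u-\Delta\underline u-G(\nabla\underline u)=f(\phi)-4S+6S/\theta^2\le f(\phi)-4S+S^2/4\le f(\underline u).
$$
Fix $b$ so large that $\theta>0$ and $\underline u\ge3/4$ on $\{1\}\times B_{\sqrt d}$.

Let $F:=\underline u-u+W(t)-W(0)-\eta$. Then $F\le\underline u-u\le F+2\eta$ on $B_{r_0}$. Hence, with a constant $C_2=C_2(b,d)$, wherever $F>0$ we have
$$
\partial_tF\le\Delta F+b|\nabla F|+bF-F^2/b+C_2\eta.
$$
Also $F\to-\infty$ as $\theta\downarrow0$. It follows that $D:=(F-C_2\eta te^{bt})_+$, extended by zero to $\{\theta\le0\}$, is a $b$--subsolution on $[0,1]\times B_{r_0}$. By the assumption on $u(0)$, it vanishes at $t=0$. Lemma~\ref{L:bar}(iii) gives, on $B_{\sqrt d}$,
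$$
u(1)\ge3/4-(2+C_2e^b)\eta-C_1b^2\exp(C_1b+\sqrt d-r_0).
$$
This is at least $1/2$ if $r_0$ is large and $\eta$ is small.
\end{proof}

The next lemma is the combinatorial part of Toom's theorem \cite{To}. We include a proof, which follows G\'acs \cite{Ga}. A \emph{site} is a point $w=(j,n)\in\Z^d\times\Z_+$. We call $n$ its level and write $e_i\cdot w:=e_i\cdot j$. Given $r\ge1$, a set of sites is \emph{connected} if it is connected by steps of length at most $2r$.

\begin{Lemma}\label{L:toom}
Let $\cA$ and $\cE$ be sets of sites. Suppose that each $w=(j,n)\in\cA\setminus\cE$ has $n\ge1$ and has three parents $p_i(w)=(j_i,n-1)\in\cA$ with $|j_i-j|\le r$ and $e_i\cdot(j_i-j)\ge1$. Then every site of $\cA$ lies in a finite connected set $\Gamma$ with $|\Gamma|\le(6r+1)|\Gamma\cap\cE|$.
\end{Lemma}

\begin{proof}
Join each site of $\cA\setminus\cE$ to its parents. Consider the components of this graph restricted to the sites of $\cA$ of level at most $n$. The level $n$ part of such a component, if nonempty, is called a \emph{cluster}. A site of $\cA\cap\cE$ forms a cluster by itself. For a triple $v=(v_1,v_2,v_3)$ of sites put $\spn(v):=\sum_ie_i\cdot v_i$. We prove by induction on the level that, for each cluster $A$ and $v\in A^3$, the component of $A$ contains a finite connected set $\Gamma\ni v_1,v_2,v_3$ with
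\begin{equation}\label{span}
|\Gamma|+\spn(v)\le(6r+1)|\Gamma\cap\cE|-6r.
\end{equation}
The lemma is the case $v_1=v_2=v_3$, in which the span is zero.

If $A$ is a site of $\cE$, take $\Gamma=A$. Otherwise all sites of $A$ have parents. Call two parents of the same site of $A$ a \emph{fork}. By the definition of $A$, the clusters containing parents of sites of $A$ are linked by forks into a connected graph. In this graph choose a minimal tree $\cT$ containing the three clusters $A_i\ni p_i(v_i)$, with one fork for each edge. For $A'\in\cT$ define a triple $v(A')$ of sites of $A'$ as follows. Its $i$th entry is $p_i(v_i)$ if $A'=A_i$. Otherwise it is the endpoint in $A'$ of the first fork on the way from $A'$ to $A_i$.

For each $i$, the $i$th entries of these triples consist of $p_i(v_i)$ and exactly one endpoint of every fork of $\cT$. The endpoints of a fork are at distance at most $2r$, and $e_1+e_2+e_3=0$. So each fork contributes at least $-6r$ to the sum of the spans, and
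$$
\sum_{A'\in\cT}\spn(v(A'))\ge\spn(v)+3-6r(|\cT|-1).
$$
Let $\Gamma$ be the union of $\{v_1,v_2,v_3\}$ and the sets given by the induction hypothesis for the triples $v(A')$. These sets are disjoint, because they lie in different components. By minimality of $\cT$, both endpoints of each of its forks occur in the triples, so $\Gamma$ is connected. Summing \eqref{span} over $A'\in\cT$ and using the last display gives \eqref{span} for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}(ii)]
Let $u$ be the solution started from the constant $1$. Let $\cA$ be the set of sites $(j,n)$ such that $u(n)<1/2$ somewhere in $j+[0,1]^d$. For a noise $V$ and $n\ge1$ put
$$
|V|_{(j,n)}:=\sup_{t\in[n-1,n]}\|V(t)-V(n-1)\|_{C^2(B(j,r_0))},
$$
and let $\cE:=\{w\colon|W|_w>\eta\}$. By Lemma~\ref{L:block}, the hypothesis of Lemma~\ref{L:toom} holds with $r=r_0+\sqrt d$.

Write $W=\sum_k\eps_kV_k$, where the $V_k$ are independent and have covariances $q((\xi-\zeta)/\ell_k)$. As $\ell_k\ge1$, scaling and Fernique's theorem give $\P(|V_k|_w>y)\le Ce^{-cy^2}$ uniformly in $k$. Put $R_k:=R_*\ell_k$, where $R_*\ge2r$ is chosen below. For a large constant $C_3$ independent of $R_*$, the sets $\cE_k:=\{w\colon|V_k|_w>C_3\sqrt{\log R_k}\}$ satisfy
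$$
\P(w\in\cE_k)\le R_k^{-(d+1)(d+2)-2}.
$$
For fixed $k$ and for sites at mutual $\ell^\infty$ distance greater than $2R_k$, these events are independent.

Fix a site $w_0$. Suppose that some finite connected $\Gamma\ni w_0$ has $|\Gamma\cap\cE_k|\ge|\Gamma|/R_k$. A greedy choice gives $m\ge|\Gamma|/(5R_k)^{d+2}$ sites of $\Gamma\cap\cE_k$ at mutual $\ell^\infty$ distance greater than $2R_k$. List them as $w_1,\dots,w_m$, in the order in which they are met by a walk around a spanning tree of $\Gamma$ starting at $w_0$. Then $\sum_i|w_i-w_{i-1}|_1\le C|\Gamma|\le CmR_k^{d+2}$. An $\ell^1$ ball of radius $ny$ in $\Z^n$ has at most $(2e(1+y))^n$ points. Hence the number of such lists is at most $(CR_k^{(d+1)(d+2)})^m$, with $C=C(d)$. So the probability that such a $\Gamma$ exists is at most
$$
\sum_{m\ge1}(CR_k^{-2})^m\le1/R_k,
$$
if $R_*$ is large. We also take $R_*>6r+1$, so that $\sum_k1/R_k\le1/R_*<1/(6r+1)<1/4$.

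Now choose $c$ so small that the hypothesis implies $C_3\sum_k\eps_k\sqrt{\log R_k}\le\eta$. Then $\cE\subset\bigcup_k\cE_k$. Thus, with probability at least $3/4$, every finite connected $\Gamma\ni w_0$ has $|\Gamma\cap\cE|<|\Gamma|/(6r+1)$. By Lemma~\ref{L:toom}, $w_0\notin\cA$ on this event. Taking $w_0=(0,n)$, we get $\P(U^+_{-n}(0,0)\ge1/2)\ge\P(u(n,0)\ge1/2)\ge3/4$. Passing to the decreasing limit gives $\P(U^+(0,0)\ge1/2)\ge3/4$. Since $f$ and $G$ are odd, $U^-$ has the same law as $-U^+$. Therefore $\pi^+\ne\pi^-$.
\end{proof}

We now turn to Theorem~\ref{T:phi}. For a continuous function $Z$ on $\cQ\subset\R\times\R^2$ put
$$
[Z]_\cQ:=\sup r^{1/4}\Bigl|\int Z(t,\zeta+r\xi)\phi(\xi)\,d\xi\Bigr|.
$$
The supremum is over $r\le1$, $\{t\}\times B(\zeta,r)\subset\cQ$, and functions $\phi$ supported in $B_1$ with $\|\phi\|_{C^{1/2}}\le1$. This is a local version of the norm of $L_\infty(\R;C^{-1/4})$. Directly from the definition,
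\begin{equation}\label{prod}
[Zw]_\cQ\le C[Z]_\cQ\sup_\cQ(|w|+|\nabla w|).
\end{equation}
We use the standard Schauder estimate: if $w$ and $[(\partial_t-\Delta)w]$ are bounded on a cylinder, then $w$ is bounded in the parabolic H\"older space $C^{3/2}$ on any smaller backward cylinder with the same top centre.

The next lemma is a crude form of the local a priori bounds of \cite{MoW,BDW}. We prove it by a rescaling argument in the style of \cite{PQS}.

\begin{Lemma}\label{L:apriori}
Let $\cQ=[-1/4,0]\times B_{1/2}$, let $Z_1,Z_2,Z_3$ be continuous, and let $w\in C^{1,2}(\cQ)$ solve $\partial_tw=\Delta w-w^3+Z_1w^2+Z_2w+Z_3$. Then, with a universal constant $C$,
$$
|w(0,0)|+|\nabla w(0,0)|^{1/2}\le C\Bigl(1+\sum_i[Z_i]_\cQ\Bigr)^2.
$$
\end{Lemma}

\begin{proof}
Put $\mu:=|w|+|\nabla w|^{1/2}$ and $\omega(t,\xi):=1/2-(|\xi|\vee\sqrt{|t|})$. If the claim fails, then for each $n$ there is a solution with $\max_\cQ\omega\mu\ge n(1+\sum_i[Z_i]_\cQ)^2$. Let $(t_0,\xi_0)$ be a maximizer, and put $\lambda:=1/\mu(t_0,\xi_0)$ and $w_n(t,\xi):=\lambda w(t_0+\lambda^2t,\xi_0+\lambda\xi)$. On the backward cylinder of radius $\omega(t_0,\xi_0)/2$ at $(t_0,\xi_0)$ we have $\mu\le2/\lambda$. Thus $|w_n|+|\nabla w_n|^{1/2}$ is at most $2$ on the backward cylinder of radius $n/2$, and it equals $1$ at the origin.

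The function $w_n$ solves an equation of the same form, whose coefficients have seminorms at most $\lambda^{i-1/4}[Z_i]_\cQ\le n^{-3/4}$. By \eqref{prod} and the Schauder estimate, along a subsequence $w_n$ and $\nabla w_n$ converge locally uniformly. The limit is a nonzero bounded solution of $\partial_tw=\Delta w-w^3$ on $(-\infty,0]\times\R^2$. But by comparison such a solution satisfies $|w(t)|\le(2(t-s))^{-1/2}$ for all $s<t$, so it vanishes. This is a contradiction.
\end{proof}

We also need the usual Gaussian estimates. For $\nu\in(0,1/2]$ let $X_\nu:=\vartheta_\nu*X$. Each field is Wick ordered with respect to its own variance, so that $\wick{X^2}=X^2-c_\delta$ and $\wick{X^3}=X^3-3c_\delta X$. There are $C,\gamma>0$, independent of $\delta$, $N$ and $\nu$, such that for $n\le3$, $k\ge2$ and $\cQ=[t,t+1]\times B(z,3)$,
\begin{equation}\label{gauss}
\begin{gathered}
\bigl\|[\wick{X^n}]_\cQ\bigr\|_{L_k(\P)}\le Ck^{3/2},\qquad
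\bigl\|[\wick{X^n}-\wick{X_\nu^n}]_\cQ\bigr\|_{L_k(\P)}\le Ck^{3/2}\nu^\gamma,\\
\E X_\nu(t,\xi)^2\le C\log(1/\nu).
\end{gathered}
\end{equation}
These are the standard consequences of the logarithmic singularity of the covariance, hypercontractivity and Kolmogorov's criterion; see \cite{DD} and \cite[Section~5]{MW}.

\begin{proof}[Proof of Theorem~\ref{T:phi}]
Equation \eqref{phi} satisfies Assumption A with some $K_0$ depending on $\delta$. Let $I$ consist of the index of $W^0$. Then $\cH$ is the space of constants, $\|h\|=|h|/\eps$, and $\capa(L)=\eps^{-2}$. We shall verify \ref{C1} and \ref{C2} with $M,K_1$ depending only on $m$ and $\eps$. The left--hand side of \eqref{capcond} is then at most $C(\log\log L)^6$. So Theorem~\ref{T:cap} applies with some $L$ independent of $\delta$ and $N$, and together with $\rho(1)\le M$ it gives \eqref{phisync}.

\textbf{Step 1: a priori bounds.} Let $u$ be a solution, possibly pushed by $h$ at time $s$. Put
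$$
Y(t):=\int_0^te^{r-t}\bigl(\eps\,dW^0(r)+h\I_{(s,s+1]}(r)\,dr\bigr),\qquad Z:=X+Y,\qquad w:=u-Z.
$$
For $t>0$ the function $w$ is of class $C^{1,2}$ and solves the equation of Lemma~\ref{L:apriori} with
$$
Z_1=-3Z,\qquad Z_2=m-3(Z^2-c_\delta),\qquad Z_3=(m+1)Z-(Z^3-3c_\delta Z).
$$
Here $Z^2-c_\delta=\wick{X^2}+2XY+Y^2$ and $Z^3-3c_\delta Z=\wick{X^3}+3\wick{X^2}Y+3XY^2+Y^3$. The difference of two unpushed solutions equals the difference of their remainders $w$. So Lemma~\ref{L:apriori} and \eqref{gauss} give condition \ref{C1}.

Fix $a\ge2$ and $z$, and let $\nu=\nu(a)$ be a number chosen below. Cover $\cQ':=[0,e^a]\times B(z,e^a+4)$ by $Ce^{3a}$ cylinders as in \eqref{gauss}, so that every set $\{t\}\times B(\zeta,1)$ centred in $\cQ'$ lies in one of them. Apply Chebyshev's inequality with $k=Ca$, and the Gaussian tail bound for $Y$. We obtain an event $\Omega_{a,z}$ of probability at least $1-e^{-a}$ on which, for $n\le3$ and all pushes with $\|h\|\le a$,
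$$
[\wick{X^n}]_{\cQ'}\le Ca^{3/2},\qquad[\wick{X^n}-\wick{X_\nu^n}]_{\cQ'}\le Ca^{3/2}\nu^\gamma,\qquad\sup_{[0,e^a]}|Y|\le Ca.
$$
The constants do not depend on $\nu$. On this event $[Z_i]_{\cQ'}\le Ca^4$. By Lemma~\ref{L:apriori}, all remainders satisfy $|w|+|\nabla w|\le Ca^{16}$ on $\cQ'':=[1,e^a]\times B(z,e^a+3)$.

\textbf{Step 2: the equation for the difference.} We work on $\Omega_{a,z}$. Let $u=u^x$ and $\tilde u=u^{y,h,s}$, where $h\ge0$ and $\|h\|\le a$. Write $v:=u-\tilde u$ and $(u+\tilde u)/2=X+\Sigma$. By Step~1, $|\Sigma|+|\nabla\Sigma|\le Ca^{16}$ on $\cQ''$. Since $u^3-\tilde u^3=3(X+\Sigma)^2v+v^3/4$,
$$
\partial_tv=\Delta v+\bigl(m-3[(X+\Sigma)^2-c_\delta]\bigr)v-v^3/4-h\I_{(s,s+1]}.
$$
We complete the square at scale $\nu$:
$$
(X+\Sigma)^2-c_\delta=(X_\nu+\Sigma)^2-\E X_\nu^2+V,\qquad V:=\wick{X^2}-\wick{X_\nu^2}+2(X-X_\nu)\Sigma.
$$
The first term is nonnegative, and the second is only logarithmic in $\nu$. By \eqref{prod}, $[V]_{\cQ''}\le Ca^{18}\nu^\gamma$.

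It remains to remove $V$ by an exponential change of variable. Let $\chi$ be a smooth cutoff with $|\chi|+|\nabla\chi|\le C$, equal to $1$ on $B(z,e^a)$ and supported in $B(z,e^a+1)$. Put
$$
\psi(t):=-3\int_1^te^{(t-r)(\Delta-1)}(\chi V)(r)\,dr,\qquad t\in[1,e^a].
$$
As $V$ is locally H\"older continuous, $\psi$ is of class $C^{1,2}$ for $t>1$. The smoothing property of the heat semigroup gives
$$
|\psi|+|\nabla\psi|\le C[V]_{\cQ''}\int_0^\infty e^{-r}(1+r^{-5/8})\,dr\le C_4a^{18}\nu^\gamma.
$$
We choose $\nu:=\frac12\wedge(C_4a^{18})^{-1/\gamma}$. Then $|\psi|+|\nabla\psi|\le1$, and $\E X_\nu^2\le C_5\log a$ by \eqref{gauss}.

On $(1,e^a]\times B(z,e^a)$ we have $(\partial_t-\Delta)\psi=-\psi-3V$. Hence $D:=e^{-\psi}v$ satisfies
\begin{align*}
\partial_tD={}&\Delta D+2\nabla\psi\cdot\nabla D+\bigl(|\nabla\psi|^2+\psi+m+3\E X_\nu^2-3(X_\nu+\Sigma)^2\bigr)D\\
&-\tfrac14e^{2\psi}D^3-e^{-\psi}h\I_{(s,s+1]}.
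\end{align*}
Where $D>0$ we have $\frac14e^{2\psi}D^3\ge D^3/30\ge(D^2-D)/30$. Also $e^{-\psi}\ge1/3$. So $D$ is a $K(a)$--subsolution with sink $\frac13h\I_{(s,s+1]}$, where $K(a):=30+|m|+3C_5\log a$. This is condition \ref{C2}, and the proof is complete.
\end{proof}

\end{document}
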